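# Exact sum rules and electroweak penguins in $B\to K\pi$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive relations among the $B\to K\pi$ rates that hold to all orders in the tree-to-penguin ratio, for arbitrary strong phases and for QCD-penguin and penguin-annihilation amplitudes of any size. Beyond isospin, they rest only on the two known relations between electroweak-penguin and tree amplitudes, whose violation we keep as an explicit remainder. We find that (1) the violation $I_{K\pi}$ of the CP-asymmetry sum rule is a fixed multiple of the total oriented area of the two isospin quadrangles; (2) for SU(3)-symmetric coefficients, this law and its CP-even partner exhaust the constraints on the eight rates and give the $K^0\pi^0$ amplitudes in closed form; (3) $I_{K\pi}$ is an explicit linear combination of the three well-measured asymmetries; (4) present data give $I_{K\pi}=-0.026\pm0.003\pm0.005\pm0.005$ in the isospin limit, so the Standard Model target for this test is not zero.

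## I. INTRODUCTION

The $B$ factories and LHCb have measured three of the four direct CP asymmetries in $B\to K\pi$ decays to about one percent or better. Testing the Kobayashi-Maskawa mechanism with these data requires predictions of similar accuracy.

Keum, Li and Sanda [1] computed the four modes in perturbative QCD (PQCD). They found an enhanced penguin amplitude with a large strong phase from annihilation, and proposed extracting $\phi_3$ from the ratio $R$ of the $K^\pm\pi^\mp$ and $K^0\pi^\pm$ modes. Their results correspond to $A_{CP}(K^+\pi^-)=-0.19$ and $A_{CP}(K^+\pi^0)=-0.18$. The data [2],

$$A_{CP}(K^+\pi^-)=-0.0831\pm0.0031,\qquad A_{CP}(K^+\pi^0)=0.027\pm0.012,\tag{1}$$

confirm the first sign but not the near equality. Higher-order calculations now exist in PQCD [3] and in QCD factorization [4,5]. They remain sensitive to long-distance contributions to annihilation and to the color-suppressed tree amplitude.

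The sharpest prediction is therefore the isospin sum rule of Atwood and Soni and of Gronau [6],

$$I_{K\pi}\equiv\frac{\Delta(K^+\pi^-)+\Delta(K^0\pi^+)-2\Delta(K^+\pi^0)-2\Delta(K^0\pi^0)}{\Gamma(\bar B^0\to K^-\pi^+)+\Gamma(B^0\to K^+\pi^-)}\approx0,\tag{2}$$

where $\Delta(f)=\Gamma(\bar B\to\bar f)-\Gamma(B\to f)$. Gronau's treatment of electroweak penguins assumes a small relative phase between the color-allowed and color-suppressed trees, $T$ and $C$. Equation (1) requires a large one.

Gronau, Pirjol and Zupan [7] showed that the correction is proportional to ${\rm Im}(T^*C)$. From assumed limits on the size and phase of $C/T$ they estimated it at $-0.01$ to $-0.02$. Later values are $-0.005\pm0.011$ [5] and $-0.009\pm0.013$ [8]. Recently it has been argued that $I_{K\pi}$ vanishes exactly [9], while a global fit gives $-0.09\pm0.03$ [10].

In this paper we eliminate ${\rm Im}(T^*C)$ in favor of observables, without an expansion and without a model for the strong phases. We do not compute the individual amplitudes from QCD. Our main results are Eqs. (14), (16) and (23). Numerically, they replace Eq. (2) by

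$$0.77\,\Delta(K^+\pi^-)+0.99\,\Delta(K^0\pi^+)-0.79\times2\Delta(K^+\pi^0)-2\Delta(K^0\pi^0)\simeq0.\tag{3}$$

Section II collects the known ingredients. The area law is derived in Sec. III and the linear sum rule in Sec. IV. Numbers are given in Sec. V, and the remainder is examined in Sec. VI. Section VII compares our results with earlier work, and Sec. VIII summarizes them.

## II. ISOSPIN AND ELECTROWEAK PENGUINS IN BRIEF

For $B^+$ and $B^0$ decays we define

$$A_{0+}=A(K^0\pi^+),\quad A_{+-}=-A(K^+\pi^-),\quad A_{+0}=-\sqrt2A(K^+\pi^0),\quad A_{00}=\sqrt2A(K^0\pi^0).$$

Isospin gives $A_{+-}+A_{0+}=A_{+0}+A_{00}$ [11]. Let $\lambda_p=V_{pb}^*V_{ps}$ and $\omega=e^{i\phi}$, where $\phi=\arg(-\lambda_u/\lambda_t)\simeq\phi_3-1^\circ$. There are three independent amplitudes, each with two CKM structures. The most general parametrization is thus

$$\begin{aligned}
A_{0+}&=P+U\omega, & A_{+0}&=P+W+W_C+(U+T+C)\,\omega,\\
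A_{+-}&=P+W_C+(U+T)\,\omega,\qquad & A_{00}&=P-W+(U-C)\,\omega.
\end{aligned}\tag{4}$$

Here $W$ and $W_C$ are the color-allowed and color-suppressed electroweak penguins. All QCD penguins, including charm loops and penguin annihilation, are contained in $P$ and $U$.

A bar denotes CP conjugation, $\omega\to\omega^*$, and a star denotes complex conjugation. We write $\Gamma_f=|A_f|^2$, $\Delta_f=\bar\Gamma_f-\Gamma_f$ and $\langle\Gamma_f\rangle=(\bar\Gamma_f+\Gamma_f)/2$. The factors of 2 in Eq. (2) are then absorbed:

$$\Sigma\equiv\Gamma_{+-}+\Gamma_{0+}-\Gamma_{+0}-\Gamma_{00},\qquad I_{K\pi}=\frac{\bar\Sigma-\Sigma}{2\langle\Gamma_{+-}\rangle}.\tag{5}$$

We use the operator basis of [1]. The coefficients $C_{7,8}$ are small, and to a few percent [7]

$$\frac{C_9+C_{10}}{C_2+C_1}=\frac{C_9-C_{10}}{C_2-C_1}\equiv\kappa=-0.0087.$$

Without $O_{7,8}$, a Fierz transformation brings the isotriplet Hamiltonian to the form

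$$H_{\Delta I=1}\propto(C_2+C_1)(\omega-q)\,O_++(C_2-C_1)(\omega+q)\,O_-,\qquad q=-\frac{3\kappa}{2}\left|\frac{\lambda_t}{\lambda_u}\right|,\tag{6}$$

where $O_\pm$ are the isotriplet parts of $O_2^{(u)}\pm O_1^{(u)}$. In the SU(3) limit this implies the relations of Neubert and Rosner [12] and of Gronau, Pirjol and Yan [13], given as Eqs. (34) and (35) in [7]. In our notation they read

$$W+W_C=-q(T+C),\qquad W_C=-qC+qY.\tag{7}$$

The amplitude $Y=A+E$ is the sum of the annihilation and exchange diagrams of the tree operators. Our $T$ and $C$ equal the diagrammatic combinations $T-A$ and $C+A$.

To allow for all corrections we write

$$W=-q_TT+\epsilon_T,\qquad W_C=-q_CC+\epsilon_C,\tag{8}$$

with $q_T$ and $q_C$ real. This defines the complex remainders $\epsilon_{T,C}$ and involves no approximation. In factorization, $T$ and $W_C$ are proportional to $f_KF^{B\pi}$, while $C$ and $W$ are proportional to $f_\pi F^{BK}$ [4]. Factorizable SU(3) breaking is therefore removed from the remainders by the choice

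$$q_T=\xi q,\qquad q_C=q/\xi,\qquad \xi=\frac{f_\pi F^{BK}}{f_KF^{B\pi}}.\tag{9}$$

Setting $\epsilon_T=\epsilon_C=0$ leaves the magnitudes and phases of $P$, $U$, $T$ and $C$ completely free.

## III. EXACT $B\to K\pi$ SUM RULES

We abbreviate $[a,b]={\rm Im}(a^*b)$. This bracket is antisymmetric and bilinear over the reals. For $X=p+t\omega$ and $X'=p'+t'\omega$, multiplying out $X^*X'$ gives

$$\begin{aligned}
{\rm Re}(\bar X^*\bar X')-{\rm Re}(X^*X')&=2\sin\phi\,\big([p,t']+[p',t]\big),\\
[X,X']+[\bar X,\bar X']&=2[p,p']+2[t,t']+2\cos\phi\,\big([p,t']+[t,p']\big).
\end{aligned}\tag{10}$$

In particular, $|\bar X|^2-|X|^2=4\sin\phi\,[p,t]$.

The isospin quadrangle has the diagonals

$$\begin{aligned}
D&=A_{+0}-A_{0+}=A_{+-}-A_{00}=W+W_C+(T+C)\,\omega,\\
D'&=A_{00}-A_{0+}=-W-C\omega.
\end{aligned}$$

The first is the $I=3/2$ amplitude, and we set $n=|D|$. It divides the quadrangle into a $B^+$ triangle and a $B^0$ triangle, with oriented areas ${\cal S}_c=\frac12[D,A_{0+}]$ and ${\cal S}_n=\frac12[D,A_{00}]$. Heron's formula expresses these through rates:

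$$\begin{aligned}
16{\cal S}_c^2&=4n^2\Gamma_{0+}-(\Gamma_{+0}-\Gamma_{0+}-n^2)^2,\\
16{\cal S}_n^2&=4n^2\Gamma_{00}-(\Gamma_{+-}-\Gamma_{00}-n^2)^2.
\end{aligned}\tag{11}$$

The oriented area of the quadrangle is ${\cal S}={\cal S}_n-{\cal S}_c=\frac12[D,D']$. Inserting $A_{+-}=A_{00}+D$ and $A_{+0}=A_{0+}+D$ into Eq. (5) gives $\Sigma=2{\rm Re}(D^*D')$. Hence

$$\Sigma+4i{\cal S}=2D^*D'.\tag{12}$$

We now apply Eq. (10) with $p=W+W_C$, $t=T+C$, $p'=-W$ and $t'=-C$:

$$\begin{aligned}
\bar\Sigma-\Sigma&=-4\sin\phi\,\big([W,T+2C]+[W_C,C]\big),\\
{\cal S}+\bar{\cal S}&=[W,W_C]-[T,C]+\cos\phi\,\big([W,T]-[W_C,C]\big).
\end{aligned}\tag{13}$$

These identities use only isospin. The first is Gronau's expression for the violation [6].

Let $J=[T,C]$. For $\epsilon_T=\epsilon_C=0$, the two right-hand sides become $8q_TJ\sin\phi$ and $-(1-q_Tq_C)J$. The hadronic quantity that spoils the sum rule is thus measured by the total area. Eliminating it gives the area law,

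$$\boxed{(1-q_Tq_C)(\bar\Sigma-\Sigma)+8q_T\sin\phi\,({\cal S}+\bar{\cal S})=0.}\tag{14}$$

Equation (10) also gives

$$\bar n^2-n^2=-4\sin\phi\,(q_T-q_C)J=-\frac{q_T-q_C}{2q_T}(\bar\Sigma-\Sigma).$$

Apart from $q_{T,C}$ and $\phi$, Eq. (14) therefore contains only the eight rates, the CP average of $n^2$ and the orientations of the four triangles.

For the rest of this section we take $q_T=q_C=q$, with $0<q<1$ and $\sin\phi\neq0$. Define $M=2D'+D$. For vanishing remainders, each of $D$ and $M$ carries a single weak phase:

$$D=(T+C)(\omega-q),\qquad M=(T-C)(\omega+q).\tag{15}$$

In particular $\bar n=n=|T+C|\,|\omega-q|$, and $|T+C|$ is known from $B^+\to\pi^+\pi^0$ [12]. We write

$$(\omega^*-q)(\omega+q)=1-q^2-2iq\sin\phi\equiv\rho e^{-i\theta},\qquad \tan\theta=\frac{2q\sin\phi}{1-q^2}.$$

By Eq. (12), $D^*M=n^2+\Sigma+4i{\cal S}$. By Eq. (15), both $e^{i\theta}D^*M$ and $e^{-i\theta}\bar D^*\bar M$ equal $\rho\,(T+C)^*(T-C)$. It follows that

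$$\boxed{e^{i\theta}\big(n^2+\Sigma+4i{\cal S}\big)=e^{-i\theta}\big(n^2+\bar\Sigma+4i\bar{\cal S}\big).}\tag{16}$$

The real part is Eq. (14). The imaginary part,

$$\Sigma+\bar\Sigma=-2n^2+4\cot\theta\,(\bar{\cal S}-{\cal S}),\tag{17}$$

is the all-order form of the approximate rate sum rule $\Sigma+\bar\Sigma\approx0$ [14].

**No further constraint on the rates exists under these assumptions.** To prove this, take any $n>0$ and eight rates for which the four triangles exist and can be oriented so that Eq. (16) holds. Put $N=n/|\omega-q|$, $D=N(\omega-q)$ and $\bar D=N(\omega^*-q)$. Erecting the oriented triangles on $D$ and $\bar D$ defines eight amplitudes with the given rates.

Since $\omega\ne\omega^*$, the equations $A_{0+}=P+U\omega$ and $\bar A_{0+}=P+U\omega^*$ can be solved for $P$ and $U$. Equation (16) states that $M/(\omega+q)$ and $\bar M/(\omega^*+q)$ are the same number, which we call $Z$. The choice $T=(N+Z)/2$, $C=(N-Z)/2$ reproduces $D$, $M$, $\bar D$ and $\bar M$, and therefore all eight amplitudes. This completes the proof.

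Equation (16) also determines the $K^0\pi^0$ mode from the other three. With $z_c=A_{0+}/D$ and $z_n=A_{+-}/D$, we have $M/D=2(z_n-z_c)-1$. Equation (16) then reads

$$e^{i\theta}z_n-e^{-i\theta}\bar z_n=L,\qquad L\equiv e^{i\theta}z_c-e^{-i\theta}\bar z_c+i\sin\theta.\tag{18}$$

The $B^\pm$ rates fix $L$ through $z_c=(\Gamma_{+0}-\Gamma_{0+}-n^2+4i{\cal S}_c)/(2n^2)$ and its CP conjugate. The $K^\pm\pi^\mp$ rates fix $|z_n|$ and $|\bar z_n|$. Equation (18) is thus a triangle with known sides. For $L\neq0$, and with $g=|L|^2+|z_n|^2-|\bar z_n|^2$, its solution is

$$z_n=e^{-i\theta}\,\frac{g\pm i\sqrt{4|L|^2|z_n|^2-g^2}}{2L^*},\qquad A_{00}=D(z_n-1),\qquad \bar A_{00}=\bar D(\bar z_n-1).\tag{19}$$

Up to discrete choices, this gives the rate and both CP asymmetries of $B^0\to K^0\pi^0$.

Conversely, the modulus of Eq. (16) is an equation for $n$ that contains only rates. At an isolated root with $M\neq0$, the phase gives $\theta$, and hence $\sin\phi$ for known $q$. Unlike the extraction from $R$ in [1], this needs no calculation of $P$, $U$, $T$ or $C$. It relies on small differences of rates, however, and is not competitive with $B\to DK$. We therefore treat $\phi_3$ as an input below.

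## IV. LINEAR SUM RULE

The area law involves the poorly measured $K^0\pi^0$ rates. We next derive an exact expression for $I_{K\pi}$ that does not. In this section $q_T$, $q_C$, $\epsilon_T$ and $\epsilon_C$ are arbitrary.

Choose $P$ real and positive, and write $T/P=x_T+iy_T$, and likewise for $C$ and $U$. Then $j\equiv J/P^2=x_Ty_C-x_Cy_T$. The $y$'s carry the strong phases, and we shall eliminate all three. Define

$$F=\Delta_{+-}-(1-q_Cx_C)\Delta_{0+},\qquad H=\Delta_{+0}-\Delta_{+-}+q_Tx_T\Delta_{0+}.$$

With $\sigma=4\sin\phi$, Eqs. (4) and (10) give

$$\begin{aligned}
\Delta_{0+}&=\sigma P^2y_U,\\
\Delta_{+-}&=\sigma[P+W_C,U+T],\\
\Delta_{+0}-\Delta_{+-}&=\sigma\big([P+W_C,C]+[W,U+T+C]\big).
\end{aligned}$$

After Eq. (8) is inserted, $y_U$ cancels in both combinations:

$$\begin{aligned}
F/\sigma&=P^2(y_T+q_Cx_Uy_C+q_Cj)+[\epsilon_C,U+T],\\
H/\sigma&=P^2(y_C+q_Tx_Uy_T-q_Tj)+[\epsilon_T,U+T+C]+[\epsilon_C,C].
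\end{aligned}\tag{20}$$

We introduce

$$a=x_T+q_Cx_Ux_C,\qquad b=x_C+q_Tx_Ux_T,\qquad d=1-q_Ta-q_Cb-q_Tq_Cx_U^2.\tag{21}$$

These satisfy $a-q_Cx_Ub=(1-q_Tq_Cx_U^2)x_T$ and $b-q_Tx_Ua=(1-q_Tq_Cx_U^2)x_C$. Consequently,

$$a\,(y_C+q_Tx_Uy_T-q_Tj)-b\,(y_T+q_Cx_Uy_C+q_Cj)=d\,j.\tag{22}$$

The first line of Eq. (13) is

$$(\bar\Sigma-\Sigma)/\sigma=2q_TP^2j-[\epsilon_T,T+2C]-[\epsilon_C,C].$$

For $d\ne0$ we substitute $j$ from Eqs. (20) and (22), and obtain

$$\boxed{\bar\Sigma-\Sigma=k_aH-k_bF-4\sin\phi\,\big([\epsilon_T,V_T]+[\epsilon_C,V_C]\big),}\tag{23}$$

where

$$\begin{aligned}
k_a&=2q_Ta/d,\qquad & V_T&=T+2C+k_a(U+T+C),\\
k_b&=2q_Tb/d, & V_C&=(1+k_a)C-k_b(U+T).
\end{aligned}$$

Equation (23) is an identity in the isospin limit. Its first two terms contain three measured rate differences. Their coefficients depend only on $q_{T,C}$ and on real parts, which CP-averaged rates constrain. The last term obeys

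$$\left|I_{K\pi}-\frac{k_aH-k_bF}{2\langle\Gamma_{+-}\rangle}\right|\le\frac{2|\sin\phi|}{\langle\Gamma_{+-}\rangle}\big(|\epsilon_T||V_T|+|\epsilon_C||V_C|\big),\tag{24}$$

with equality for suitable phases of $\epsilon_{T,C}$.

## V. NUMERICAL ANALYSIS

All numbers below follow by direct substitution of the inputs in Appendix B. We quote rates in units of $10^{-6}/\tau_{B^0}$ and neglect the small phase-space differences.

| $f$ | $\langle\Gamma_f\rangle$ | $\Delta_f/2$ |
|---|---|---|
| $+-$ | $20.0\pm0.4$ | $-1.662$ |
| $0+$ | $22.21\pm0.56$ | $-0.067$ |
| $+0$ | $24.54\pm0.74$ | $+0.663$ |
| $00$ | $20.2\pm0.8$ | to be predicted |

We first bound $x_U$. Under U-spin, $B^+\to K^+\bar K^0$ has the same two strong amplitudes as $B^+\to K^0\pi^+$, with a relative weak phase set by $\phi_2\simeq90^\circ$. The CP average of $|p+te^{i\psi}|^2$ is at least $|t|^2\sin^2\psi$. This gives

$$\frac{|U|}{\sqrt{\langle\Gamma_{0+}\rangle}}\le\frac{|V_{us}/V_{ud}|}{\sin\phi_2}\sqrt{\frac{{\rm Br}(K^+\bar K^0)}{{\rm Br}(K^0\pi^+)}}\simeq0.054.$$

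We take $x_U=0\pm0.06$.

Two conditions then fix $x_T$ and $x_C$. The first is the standard normalization [8,12],

$$r\equiv\frac{|T+C|}{\sqrt{\langle\Gamma_{0+}\rangle}}=\sqrt2\,\left|\frac{V_{us}}{V_{ud}}\right|R_{T+C}\sqrt{\frac{{\rm Br}(\pi^+\pi^0)}{{\rm Br}(K^0\pi^+)}}=0.184\pm0.031,\tag{25}$$

where $R_{T+C}$ describes SU(3) breaking. The second is the lifetime-corrected ratio

$$R=\frac{\langle\Gamma_{+-}\rangle}{\langle\Gamma_{0+}\rangle}=\frac{|P+W_C|^2+|U+T|^2+2\cos\phi\,{\rm Re}\big((P+W_C)^*(U+T)\big)}{P^2+|U|^2+2P\cos\phi\,{\rm Re}\,U}=0.900\pm0.029.\tag{26}$$

For central inputs and $\epsilon_{T,C}=0$, Eqs. (20), (25) and (26) are satisfied by $P^2=22.21$ and

$$T/P=-0.171-0.034i,\qquad C/P=-0.012+0.052i,\qquad U/P=-0.002i.\tag{27}$$

For this solution ${\cal S}_{c,n}>0$ and $\bar{\cal S}_{c,n}<0$. It gives $\langle\Gamma_{+0}\rangle/\langle\Gamma_{0+}\rangle=1.13$, in agreement with the measured $1.105\pm0.043$.

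There is a second solution, with $x_T\simeq0.05$ and $x_C\simeq0.13$. It requires $|C|>2|T|$ and gives $0.96$ for the same ratio, about three standard deviations below the data. We discard it.

Equation (27) leads to

$$d=1.127,\qquad k_a=-0.212,\qquad k_b=-0.015,\qquad H/2=2.333,\qquad F/2=-1.595.$$

Without its remainder, Eq. (23) becomes Eq. (3), or equivalently

$$I_{K\pi}=0.227\,A_{CP}(K^+\pi^-)-0.261\,A_{CP}(K^+\pi^0)+0.012\,A_{CP}(K^0\pi^+).\tag{28}$$

Our prediction is

$$\boxed{I_{K\pi}=-0.026\pm0.003_{\rm data}\pm0.005_{\rm param}\pm0.005_{\epsilon}.}\tag{29}$$

The first two errors are derived in Appendix A. The third is estimated in Sec. VI. Their sum in quadrature is $0.008$.

The result depends little on how $x_T+x_C$ is divided between its two terms. Suppose that Eq. (26) is ignored and $x_C/(x_T+x_C)$ is varied from $0$ to $1/2$. Then $I_{K\pi}$ moves only from $-0.026$ to $-0.023$.

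With the measured $K^0\pi^0$ branching ratio, Eq. (29) implies

$$A_{CP}(K^0\pi^0)=-0.093\pm0.021_{\rm data}\pm0.007_{\rm theory}.\tag{30}$$

Equation (2) would give $-0.118\pm0.023$ from the same data. The largest error comes from $A_{CP}(K^0\pi^+)$, whose average in [2] predates the LHCb update [15]. A shift $\delta$ in that input moves Eq. (30) by $1.09\,\delta$, but moves Eq. (29) by only $0.012\,\delta$.

The measurements $A_{CP}(K^0\pi^0)=0.00\pm0.08$ [2] and $I_{K\pi}=-0.03\pm0.13\pm0.04$ [16] agree with these predictions. They cannot yet distinguish Eq. (3) from Eq. (2).

## VI. ANNIHILATION AND FINAL STATE INTERACTION

The enhanced penguin and the QCD-penguin annihilation of [1] come from isosinglet operators. They belong to $P$, so our relations hold whatever their size and phase. The same is true of charm rescattering and of SU(3)-symmetric rescattering into $C$.

In the SU(3) limit, the only hadronic amplitude that feeds the remainder is $Y$, through $\epsilon_C=-\epsilon_T=qY$. No sum rule among the rates and $n$ can avoid it. With $Y$ included, $D$ is unchanged, while

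$$M=(T-C)(\omega+q)+2qY,\qquad \bar M=(T-C)(\omega^*+q)+2qY.$$

These equations can be solved for $T-C$ and $Y$ given any $M$ and $\bar M$. The construction of Sec. III then reproduces every set of rates for which the triangles exist.

Some estimate of the remainder is therefore needed. Equation (27) gives $|V_T|=0.169P$ and $|V_C|=0.042P$. We write $|\epsilon_{T,C}|=\eta_{T,C}\,q|T+C|$. To first order in $\eta_{T,C}$, the bound (24) is

$$|\delta I_{K\pi}|\le0.040\,\eta_T+0.010\,\eta_C.\tag{31}$$

The color-suppressed relation, which is the less reliable one, has the smaller weight. Even $|\epsilon_C|=q_C|C|$ contributes only $0.003$ to this bound.

We adopt $\eta_T=\eta_C=0.1$, with the least favorable phases, for the following reasons:

1. The pure annihilation mode $B^0\to K^+K^-$ has an amplitude $0.09$ times that of $\sqrt2A(\pi^+\pi^0)$. This sets the scale of $|Y/(T+C)|$.
2. The operators $O_{7,8}$ have been estimated to change Eq. (7) by at most about 10% [9].
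3. Nonfactorizable emission enters $T$ and $W$ with a weight $|C_1/C_2|\simeq0.24$ relative to its weight in $C$. If it is of the size $|C|\simeq0.3|T|$, even complete SU(3) breaking in it changes $W/T$ by about 7%.

These are estimates, not proven bounds. Equation (31) shows how the last error in Eq. (29) scales with another choice.

Equation (29) refers to the isospin limit. First-order isospin breaking of the dominant penguin preserves the quadrangle relation [17]. Equation (23) therefore remains valid in its presence, with additional contributions to $\epsilon_{T,C}$. Isospin breaking of the smaller isotriplet amplitudes is not covered. The QED correction to $I_{K\pi}$ has been calculated in factorization and is about $0.004$ in magnitude [18]. We have not added it.

## VII. COMPARISON WITH OTHER ANALYSES

The quadrangle construction is due to Nir and Quinn and collaborators [11], who neglected electroweak penguins. Their case is the limit $\theta=0$ of Eq. (16), whereas the physical value is $\theta\simeq63^\circ$. Triangles on the $I=3/2$ diagonal were used in [12,19], with only the first relation of Eq. (7). Extractions of weak phases and amplitudes from the full $K\pi$ system were studied in [20]. To our knowledge, the area law, Eq. (16) with its converse, and the identity (23) are new.

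The closest work is that of Gronau, Pirjol and Zupan [7]. They obtained $\bar\Sigma-\Sigma=8qJ\sin\phi$ in the SU(3) limit and predicted the negative sign. Their magnitude rests on assumed limits on $C/T$. Equations (14) and (23) replace those assumptions by observables.

| Source | $I_{K\pi}$ | Origin of the strong phases |
|---|---|---|
| Ref. [6] | $\approx0$ | $\arg(C/T)$ assumed small |
| Ref. [7] | $-0.01$ to $-0.02$ | assumed limits on $C/T$ |
| Ref. [5] | $-0.005\pm0.011$ | QCD factorization with modeled power corrections |
| Ref. [8] | $-0.009\pm0.013$ | $B\to\pi\pi$ data and SU(3) |
| Ref. [10] | $-0.09\pm0.03$ | global fit without Eq. (7) |
| This work | $-0.026\pm0.008$ | eliminated, up to the remainder (24) |

The reduction of the quoted error is moderate. The shift of the central value is larger, and Eq. (28) explains it. The calculation of [5] gives $-3.23\%$, $-1.17\%$ and $0.10\%$ for the three asymmetries in Eq. (28). Inserting these values yields $I_{K\pi}=-0.43\%$, close to the $-0.48\%$ calculated there directly. That result is small because the same calculation gives $A_{CP}(K^+\pi^0)-A_{CP}(K^+\pi^-)=2\%$, while the data give $11\%$.

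We disagree with the statement in [9] that isospin-based relations make $I_{K\pi}$ vanish exactly. The Hamiltonian (6) contains two independent isotriplet operators with different weak phases, and no flavor symmetry fixes the relative strong phase of their matrix elements. The amplitudes (15) with $J\neq0$ obey every constraint that SU(3), and hence isospin, imposes on this Hamiltonian. They nevertheless give $I_{K\pi}\ne0$. Exact vanishing thus needs an additional dynamical assumption.

Extrapolating Eq. (31), the remainder would need $\eta_{T,C}\sim0.5$ to cancel our central value. It would need $\eta_{T,C}\gtrsim1$ to reach the central value of [10]. A precise measurement at either value would point to a large failure of Eq. (7), or to new isotriplet operators.

## VIII. CONCLUSION

We have derived sum rules for $B\to K\pi$ decays that require neither penguin dominance nor small strong phases. The algebraic results are exact under the stated conditions. The numerical prediction also uses SU(3) input and the estimate of Sec. VI. Our findings are:

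1. When the electroweak penguins are real multiples of the corresponding trees, the violation of the CP sum rule is fixed by the areas of the isospin quadrangles.
2. For SU(3)-symmetric coefficients, one complex equation contains all constraints on the eight rates and determines the $K^0\pi^0$ amplitudes up to discrete choices.
3. QCD-penguin annihilation drops out of these relations. The tree annihilation amplitude $Y$ cannot be removed by any sum rule of this kind.
4. $I_{K\pi}$ is linear in the three well-measured asymmetries, with an explicit remainder.
5. The Standard Model prediction in the isospin limit is $I_{K\pi}=-0.026\pm0.008$. Tests at the level of a few percent should use Eq. (3) in place of Eq. (2).

## APPENDIX A

Errors are propagated linearly, with the inputs treated as uncorrelated. Near the solution (27), Eqs. (23), (25) and (26) give

$$\begin{aligned}
\delta I_{K\pi}&=0.129\,\delta x_T+0.086\,\delta x_C-0.011\,\delta x_U-0.023\,\delta q_T/q_T,\\
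\delta r&=-\delta x_T-\delta x_C-0.08\,\delta x_U,\\
\delta R&=0.51\,\delta x_T-1.08\,\delta x_C-0.25\,\delta x_U-0.34\,\delta\cos\phi.
\end{aligned}$$

The dependence on $q_C$ is negligible. Together with Eq. (28), these relations yield the following contributions.

| Input | Error on $I_{K\pi}$ | Class |
|---|---|---|
| $A_{CP}(K^+\pi^0)$ | 0.0031 | data |
| $A_{CP}(K^+\pi^-)$ | 0.0007 | data |
| $A_{CP}(K^0\pi^+)$ | 0.0002 | data |
| $R$ | 0.0008 | data |
| $r$ | 0.0036 | param |
| $\xi$ | 0.0032 | param |
| $q$ | 0.0014 | param |
| $x_U$ | 0.0008 | param |
| $\phi$ | 0.0004 | param |

A real part of $\epsilon_C$ also affects the extraction of $x_{T,C}$ from $R$. For $\eta_C=0.1$ this changes $I_{K\pi}$ by less than $0.001$.

## APPENDIX B

The inputs are as follows.

1. Branching ratios, in units of $10^{-6}$ [2]:

| Mode | Br | Mode | Br |
|---|---|---|---|
| $K^+\pi^-$ | $20.0\pm0.4$ | $\pi^+\pi^0$ | $5.31\pm0.26$ |
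| $K^0\pi^+$ | $23.9\pm0.6$ | $K^+\bar K^0$ | $1.32\pm0.17$ |
| $K^+\pi^0$ | $13.2\pm0.4$ | $K^+K^-$ | $\simeq0.08$ |
| $K^0\pi^0$ | $10.1\pm0.4$ | | |

2. Asymmetries and lifetimes [2]: Eq. (1), $A_{CP}(K^0\pi^+)=-0.003\pm0.015$ and $\tau_{B^+}/\tau_{B^0}=1.076$.

3. Weak parameters: $|V_{us}/V_{ud}|=0.231$, $|\lambda_u/\lambda_t|=0.0204$, $\phi=(65\pm3)^\circ$ and $q=0.64\pm0.04$.

4. SU(3) breaking: $R_{T+C}=f_K/f_\pi=1.193$, with the uncertainty $\pm0.2$ used in [8], and $\xi=1.10\pm0.15$. The latter corresponds to $F^{BK}/F^{B\pi}\simeq1.3$ [21], with an error assigned by us. The central coefficients are $q_T=0.70$ and $q_C=0.58$.
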